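\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\renewcommand{\P}{{\mathbb{P}}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\title{Hilbert's Theorem on Ternary Quartics\\ by Counting $2$-Torsion Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Powers, Reznick, Scheiderer and Sottile showed that a smooth non-negative
ternary quartic is a sum of three real squares in exactly eight inequivalent
ways, one for each $2$-torsion point in the non-identity component of its real
Jacobian. We give a short proof from the Riemann--Roch and Abel--Jacobi
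theorems. A count in a group of order $64$ takes the place of \'etale
cohomology and of the theorems of Witt and Weichold on real curves.
\end{abstract}

\section{Introduction}

Let $f(x,y,z)$ be a real form of degree $4$ which is \emph{non-negative}, that
is, takes no negative value on $\R^3$. By a theorem of Hilbert~\cite{Hi}, there
are real quadratic forms $p,q,r$ with
\begin{equation}\label{E:rep}
  f\ =\ p^2+q^2+r^2 .
\end{equation}
We call such an identity a \emph{representation} of $f$. Two representations
are \emph{equivalent} when their triples of forms span the same linear space.

Hilbert obtained a representation by deformation. Pfister and
Scheiderer~\cite{PS,PS2} gave a longer deformation argument that is entirely
elementary and also counts the representations of a generic~$f$. Over $\C$, the
identities \eqref{E:rep} for a smooth quartic are classified by the $63$
non-zero $2$-torsion points of its Jacobian (Coble~\cite{Co}; see also
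\cite{Wa,PSV}). Powers, Reznick, Scheiderer and Sottile determined which of
these points give sums of real squares.

\begin{theorem}[\cite{PRSS}]\label{T:main}
Let $f$ be a non-negative real ternary quartic whose complex zero set
$Q\subset\P^2$ is a smooth quartic curve, with Jacobian $J$. Then $J(\R)$ has
two connected components, and the non-identity component contains exactly eight
$2$-torsion points. They are the real $2$-torsion classes that contain no
conjugation-invariant divisor, and they correspond bijectively to the
equivalence classes of representations of $f$.
\end{theorem}

The proof in \cite{PRSS} starts from the complex classification and expresses
the signs in a real identity $f=\pm p^2\pm q^2\pm r^2$ through the
Hochschild--Serre sequence. For the existence and the number of the required
points it then quotes two substantial results. One is that the Brauer group of
$\R$ maps to zero in that of $Q$, a form of Witt's theorem~\cite{Wi} that $-1$
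is a sum of two squares in $\R(Q)$. The other is the description of the real
Picard group by Weichold~\cite{We} and Geyer~\cite{Ge}. The Jacobian method has
since been extended to singular quartics~\cite{Sch} and to surfaces of minimal
degree~\cite{BPSV}.

The proof below uses none of these results. Its main step is
Proposition~\ref{P:count}: if all real $2$-torsion points were of the form
$\alpha+\ol\alpha$, then counting would produce a conjugation-invariant divisor
class of degree one, and Riemann--Roch would produce a real point of $Q$. This
yields a $2$-torsion point of the required kind directly. The theorem of Witt
and the number of components of $J(\R)$ become consequences, for the curve $Q$.

The simplification lies in that step; the other ingredients are known, and we
prove them in the form needed. Section~\ref{S:rep} is the construction of
\cite{Co,Wa,PRSS}, carried out only for sums of real squares. In particular,
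the constant $h\ol h$ and its use to recover a representation come from
\cite{PRSS}, and the argument for \eqref{E:div} appears in \cite[\S2]{BPSV}.
The sign character and Lemmas~\ref{L:norm} and~\ref{L:odd} belong to the
classical theory of real curves; compare \cite{Ge,GrH,AB}.

\section{Real quadratic representations}\label{S:rep}

Let $f$ and $Q$ be as in Theorem~\ref{T:main}. Divisors and rational functions
on $Q$ are taken over $\C$. A bar denotes complex conjugation, and
\emph{invariant} means fixed by conjugation. Thus $J(\C)$ is the group of
divisor classes of degree $0$, and $J(\R)$ is the subgroup of invariant
classes. Since $Q$ is smooth, $f$ is irreducible over $\C$, so no non-zero
quadratic form vanishes on $Q$.

For a divisor $D$, let $H^0(D)$ be the space consisting of $0$ and the
functions $u$ with $D+\div(u)\ge0$, and let $\ell(D)$ be its dimension. The
curve $Q$ has genus $3$, and the invariant divisor $L=\div(z)$ of degree $4$ is
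canonical. The Riemann--Roch theorem \cite[Ch.~2]{GH} therefore reads
\begin{equation}\label{E:RR}
  \ell(D)-\ell(L-D)\ =\ \deg D-2 .
\end{equation}
In particular $\ell(2L)=6$, which is the dimension of the space of quadratic
forms. Hence every effective divisor linearly equivalent to $2L$ is the divisor
of a quadratic form.

If the class $[D]$ is invariant, choose a function $h$ with $\div(h)=\ol D-D$.
Then $h\ol h$ is invariant and has no zeros or poles, so it is a non-zero real
constant. Define the \emph{sign} of $[D]$ by
\[
  \eps([D])\ =\ \operatorname{sign}(h\ol h)\ \in\ \{\pm1\}.
\]
Other choices replace $D$ by $D+\div(u)$ and $h$ by $\lambda h\ol u/u$ with
$\lambda\in\C^*$, which multiplies $h\ol h$ by $|\lambda|^2$. So $\eps$ is a
well-defined homomorphism on the group of invariant classes. The class of an
invariant divisor, such as $L$, has sign $+1$.

\begin{prop}\label{P:bij}
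The equivalence classes of representations of $f$ correspond bijectively to the
points $\zeta\in J(\R)$ with $2\zeta=0$ and $\eps(\zeta)=-1$.
\end{prop}

\begin{proof}
\emph{From a representation to a point.}
Given \eqref{E:rep}, put $g=p+iq$, so that $f=g\ol g+r^2$. Both $g$ and $r$ are
non-zero, as $f$ is irreducible. A common zero of $g$ and $\ol g$ on $Q$ would
be a zero of $r$, and hence a singular point. So the two divisors on the left
of $\div(g)+\div(\ol g)=2\div(r)$ are disjoint, and
\begin{equation}\label{E:div}
  \div(g)=2D,\qquad \div(r)=D+\ol D
\end{equation}
for an effective divisor $D$ of degree $4$ disjoint from $\ol D$. The function
$h=r/g$ has divisor $\ol D-D$ and satisfies $h\ol h=-1$. Since $2D\sim2L$, the
class $\zeta=[D-L]$ is a real $2$-torsion point of sign $-1$.

\emph{Every such point occurs.}
Given $\zeta$, the class $\zeta+[L]$ contains an effective divisor $D$ by
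\eqref{E:RR}. As $2D\sim D+\ol D\sim2L$, there are quadratic forms $g,r$
satisfying \eqref{E:div}. The forms $r$ and $\ol r$ have the same divisor, so
they are proportional and we may take $r$ real. Because $\eps(\zeta)=-1$, the
function $r^2/(g\ol g)$ is a negative constant on $Q$; rescale $g$ to make it
$-1$. Then $g\ol g+r^2=cf$ for a constant $c$, and $c>0$ since the left side is
non-zero and non-negative. Dividing $g$ and $r$ by $\sqrt c$ gives a
representation whose point is $\zeta$.

\emph{Two representations are equivalent exactly when their points agree.}
Keep the notation of the first step, and let $W$ be the complex span of
$p,q,r$, or equivalently of $g,r,\ol g$. The map $h\colon Q\to\P^1$ has polar
divisor $D$, and so has degree $4$. Since $\zeta\ne0$, we have $\ell(L-D)=0$,
and \eqref{E:RR} shows that $1,h$ is a basis of $H^0(D)$. As $\ol g/g=-h^2$, we
obtain an equality of spaces of functions on $Q$,
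\begin{equation}\label{E:span}
  W/g\ =\ \langle 1,h,h^2\rangle\ =\ H^0(D)\cdot H^0(D),
\end{equation}
where the right side is the span of all products. Use primes for a second
representation.

If $\zeta'=\zeta$, write $D'=D+\div(u)$. Then $H^0(D')=u^{-1}H^0(D)$, and
$g'/g$ is a constant multiple of $u^2$. So \eqref{E:span} gives $W'=W$.
Conversely, if $W'=W$, then $h'=r'/g'$ is a rational function of $h$ by
\eqref{E:span}. This rational function has degree $1$, because $h$ and $h'$
both have degree $4$. Hence the polar divisor $D'$ of $h'$ is a fibre of $h$,
and $D'\sim D$.
\end{proof}

\section{Two-torsion points of the real Jacobian}

It remains to locate and count the $2$-torsion points of sign $-1$. A real zero
of $f$ would be a minimum of $f$, and thus a singular point of $Q$. So $Q$ has
no real points, and every invariant divisor has the form $E+\ol E$.

Consider the norm map and its image,
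\[
  N\colon J(\C)\to J(\R),\quad \alpha\mapsto\alpha+\ol\alpha,
  \qquad\quad T=N(J(\C)).
\]
By the Abel--Jacobi theorem \cite[Ch.~2]{GH}, integrating a basis of the
holomorphic differentials identifies $J(\C)$ with $\C^3/\Lambda$ for a lattice
$\Lambda$ of rank $6$. We take a basis defined over $\R$, so that conjugation
on $J(\C)$ is induced by conjugation on $\C^3$. Then $N$ is induced by
$v\mapsto v+\ol v$, and $T=\R^3/(\Lambda\cap\R^3)$. The discrete group
$\Lambda\cap\R^3$ spans $\R^3$, as it contains $v+\ol v$ for every
$v\in\Lambda$. Hence $T\cong(\R/\Z)^3$. Writing $J_2$ and $T_2$ for the
$2$-torsion subgroups of $J(\C)$ and $T$, we have
\[
  |J_2|=64,\qquad |T_2|=8 .
\]

\begin{lemma}\label{L:norm}
For $\zeta\in J(\R)$ the following are equivalent: $\eps(\zeta)=1$; the class
$\zeta$ contains an invariant divisor; $\zeta\in T$.
\end{lemma}

\begin{proof}
The last two conditions both say that $\zeta=[E+\ol E]$ for some $E$ of degree
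$0$, and they imply the first. Suppose that $\zeta=[D]$ has sign $1$, and
choose $h$ with $\div(h)=\ol D-D$, scaled so that $h\ol h=1$ and $h\ne-1$. As in
Hilbert's Theorem~90, the function $u=1+h$ satisfies $h=u/\ol u$. So
$D+\div(u)$ is invariant.
\end{proof}

\begin{lemma}\label{L:odd}
No divisor class of degree $1$ on $Q$ is invariant.
\end{lemma}

\begin{proof}
Suppose that $[F]$ is such a class. We have $\ell(F)\le1$ because $Q$ is not
rational, and $\ell(L-F)=\ell(F)+1$ by \eqref{E:RR}. So one of the invariant
classes $[F]$ and $[L-F]$ contains exactly one effective divisor. That divisor
is invariant and has degree $1$ or $3$, whereas $E+\ol E$ has even degree.
\end{proof}

\begin{prop}\label{P:count}
Some $2$-torsion point of $J(\R)$ lies outside $T$.
\end{prop}

\begin{proof}
The norm restricts to a homomorphism $N\colon J_2\to T_2$ with kernel
$J_2\cap J(\R)$. Suppose the proposition is false. Then this kernel is $T_2$,
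so the image has $64/8=8$ elements, and $N(J_2)=T_2$.

Choose a point $P\in Q$. As $\C^3/\Lambda$ is divisible, there is
$\alpha\in J(\C)$ with $2\alpha=[P-\ol P]$. Then $2N(\alpha)=0$, so
$N(\alpha)\in T_2=N(J_2)$. After subtracting an element of $J_2$ from $\alpha$,
we may assume that $N(\alpha)=0$. Now
\[
  [P]-[\ol P]\ =\ 2\alpha\ =\ \alpha-\ol\alpha ,
\]
so $[P]-\alpha$ is an invariant class of degree $1$. This contradicts
Lemma~\ref{L:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\zeta$ be a point given by Proposition~\ref{P:count}. By
Lemma~\ref{L:norm}, $T$ is the kernel of $\eps\colon J(\R)\to\{\pm1\}$, so
$J(\R)$ is the disjoint union of $T$ and $\zeta+T$. These two sets are compact
and connected, and hence are the components of $J(\R)$. The non-identity
component $\zeta+T$ consists of the classes of sign $-1$, which are those
containing no invariant divisor. Its $2$-torsion points are the eight elements
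of $\zeta+T_2$. Proposition~\ref{P:bij} matches them with the equivalence
classes of representations of $f$.
\end{proof}

Hilbert's theorem for an arbitrary non-negative quartic $f$ follows by the
usual limit argument. The form $f_t=f+t(x^4+y^4+z^4)$ is non-negative for
$t>0$. It defines a smooth curve for all but finitely many $t$, because
$x^4+y^4+z^4$ does. So $f_t=p_t^2+q_t^2+r_t^2$ along a sequence $t\to0^+$. The
forms $p_t,q_t,r_t$ are uniformly bounded on the unit sphere, and a subsequence
converges to a representation of $f$.

\end{document}
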